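# ULTRA-CHARACTERS OF INVERSE HULLS WITHOUT LEAST COMMON MULTIPLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a $0$-left-cancellative semigroup $S$ with least common multiples, Exel and Steinberg reduced the description of the ultra-characters of the inverse hull to that of quasi-maximal strings and ground ultra-characters, leaving both undetermined. We determine both and weaken the hypothesis on $S$. For arbitrary $S$ we list all ultra-characters whose orbits are governed by strings. The list is complete for a class of semigroups properly containing the finitely aligned ones, and it is a dense $G_\delta$ in the tight spectrum for every countable $S$ with right local units. As an application we compute the C\*-envelope of the operator algebra of every countable cancellative category and of every subshift semigroup.

## 1. Introduction

The boundary of a directed graph is made of paths, and much of the theory of combinatorial C\*-algebras rests on finding a substitute for them. For finitely aligned left cancellative categories, the substitute is the notion of a directed hereditary set, studied by Spielberg [12], [13] and by Ortega and Pardo [10]. Exel and Steinberg [3], [4] brought these sets, under the name of *strings*, to $0$-left-cancellative semigroups. This setting includes the language semigroups of subshifts, and in it ultra-characters need no longer correspond to maximal strings.

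Their main theorem ([3: Section 8], proved in [4: 17.11]) assumes that the semigroup $S$ admits least common multiples. It says that every ultra-character either comes from an open *quasi-maximal* string or is a translate of a *ground* ultra-character. However, a string is quasi-maximal by definition when its character is an ultra-character. Both papers leave open the problems of recognizing such strings and of describing the ground ultra-characters.

Our purpose is to solve these two problems and to dispense with least common multiples. We call a character *aligned* when every character in its orbit determines a directed subset of $S$. The main result, Theorem 5.4, lists the aligned ultra-characters of an arbitrary $S$, without repetition, by conditions on the multiplication of $S$.

Theorem 3.4 measures how much of the spectrum this covers. It characterizes the semigroups all of whose tight characters are aligned. These include all finitely aligned semigroups, and for them the list is complete and takes a simpler form. It also characterizes the countable semigroups for which the list is a dense $G_\delta$ in the tight spectrum. These include all countable left cancellative semigroups and categories. We do not classify the non-aligned ultra-characters, and Section 6 shows that strings cannot do so.

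In the final section we turn to the C\*-algebra of the tight groupoid. Li asked whether the boundary quotient of a left cancellative category is the C\*-envelope of its operator algebra (see the introduction of [1]). Sehnem [11] proved this for submonoids of groups. Brix, Bruce and Dor-On [1] proved it for subcategories of groupoids and for cancellative right LCM monoids.

Using generic aligned characters, we show that for every countable cancellative category the envelope is the *essential* C\*-algebra of the tight groupoid. So the answer is positive whenever that groupoid is Hausdorff, while an example shows that the reduced algebra can be too large otherwise. The same theorem applies to subshifts, where it identifies the one algebra left unidentified among the three considered in [3: Section 10].

## 2. Constructible sets and characters

▶ Throughout, $S$ is a semigroup with zero in which $st=sr\ne0$ implies $t=r$. To avoid trivialities we assume $S^2\neq\{0\}$.

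We follow the notation of [3]. Let $S'=S\setminus\{0\}$, and let $\tilde S$ be $S$ with an external unit $1$ adjoined. For $u,v\in\tilde S$, write $u\mid v$ when $v\in u\tilde S$. Each $s\in S$ defines a bijection $\theta_s:x\mapsto sx$ from
$$F_s=\{x\in S:sx\ne0\}\quad\text{onto}\quad E_s=sS\setminus\{0\}.$$
The *inverse hull* $\mathfrak H$ is the inverse semigroup generated by these maps, and the domains of its elements are the *constructible sets*. We also put $E_1=F_1=S'$, $\theta_1=\mathrm{id}_{S'}$ and $\tilde{\mathfrak H}=\mathfrak H\cup\{\theta_1\}$.

For finite $\Lambda\subseteq\tilde S$, let $F_\Lambda=\bigcap_{t\in\Lambda}F_t$, let $f_\Lambda$ be its identity map, and let $uF_\Lambda=\theta_u(F_\Lambda\cap F_u)$. For $u,x\in\tilde S$ one checks directly that
$$\theta_u\theta_x=\theta_{ux},\qquad \theta_u^{-1}\theta_u=f_{\{u\}},\qquad f_\Lambda\theta_x=\theta_xf_{\Lambda x}.\tag{2.1}$$

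We identify a *character* with its filter. This is a nonempty family of nonempty constructible sets, closed under finite intersections and constructible supersets. By convention $S'$ belongs to every character. An *ultra-character* is a maximal character.

The *tight spectrum* $\Omega$ is the closure of the set of ultra-characters in the space of characters, for the topology of pointwise convergence. It is locally compact Hausdorff, and $D_X=\{\varphi\in\Omega:X\in\varphi\}$ is compact open for each constructible $X$. We use the following standard facts [2: Section 12].

**2.2. Proposition.**

(i) *Every character is contained in an ultra-character. A character $\varphi$ is an ultra-character if and only if each constructible set not in $\varphi$ is disjoint from a member of $\varphi$. In that case the $D_X$ with $X\in\varphi$ form a neighborhood base at $\varphi$.*

(ii) *Let $X\in\varphi\in\Omega$, and let $Y_1,\dots,Y_n\subseteq X$ be constructible. If every nonempty constructible subset of $X$ meets some $Y_i$, then some $Y_i$ lies in $\varphi$.*

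We say that $h\in\tilde{\mathfrak H}$ is *defined at* $\varphi$ when $\operatorname{dom}h\in\varphi$. We then put $h\varphi=\{X:h^{-1}(X)\in\varphi\}$. This is an action by partial homeomorphisms, and it preserves both $\Omega$ and the set of ultra-characters.

A *string* is a nonempty set $\sigma\subseteq S'$ which contains all divisors in $S$ of its elements, and which contains a common multiple of any two of its elements. It is *open* if $sS\cap\sigma\ne\emptyset$ for all $s\in\sigma$. For a character $\varphi$, let
$$\sigma_\varphi=\{s\in S:E_s\in\varphi\},\qquad\tilde\sigma_\varphi=\sigma_\varphi\cup\{1\}.$$
The set $\tilde\sigma_\varphi$ is closed under divisors. The character $\varphi$ is *open* if $\sigma_\varphi$ is an open string, and *ground* if $\sigma_\varphi=\emptyset$. Since $\theta_u(E_x\cap F_u)=E_{ux}$, we have
$$\sigma_{\theta_u^{-1}\varphi}=\{x\in S:ux\in\sigma_\varphi\},\qquad u\in\tilde\sigma_\varphi.\tag{2.3}$$

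Although general constructible sets may be complicated, maximality can be tested on the simplest ones if we look at a whole orbit.

**2.4. Lemma.** *A character $\varphi$ is an ultra-character if and only if, for every $\psi$ in its orbit and every $s\in S$, each of $E_s$ and $F_s$ either lies in $\psi$ or is disjoint from a member of $\psi$.*

*Proof.* Necessity follows from (2.2.i). Conversely, let $X\notin\varphi$ be constructible. Write $X=\operatorname{dom}(g_n\cdots g_1)$, with each $g_i$ of the form $\theta_s^{\pm1}$. Let $k$ be least such that $g_k\cdots g_1$ is not defined at $\varphi$, and put $h=g_{k-1}\cdots g_1$. Then $\operatorname{dom}g_k\notin h\varphi$, so it is disjoint from some $Y\in h\varphi$. Hence $h^{-1}(Y)\in\varphi$ is disjoint from $X$. ∎

## 3. Aligned characters

**3.1. Definition.** A character $\varphi$ is *directed* if $\sigma_\varphi$ is empty or a string. It is *aligned* if every character in its orbit is directed.

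When $S$ admits least common multiples, each element of $\mathfrak H$ has the form $\theta_uf_\Lambda\theta_v^{-1}$ [3: Section 5]. For arbitrary $S$, this normal form survives near an aligned character.

**3.2. Proposition.** *Let $\varphi$ be aligned, and let $\mathcal F\subseteq\tilde{\mathfrak H}$ be a finite set of maps defined at $\varphi$. There are a finite set $\Lambda\subseteq\tilde S$ meeting $S$, and elements $v$ and $u_h$ $(h\in\mathcal F)$ of $\Lambda$, such that $v\in\tilde\sigma_\varphi$, $vF_\Lambda\in\varphi$, and*
$$h\theta_vf_\Lambda=\theta_{u_h}f_\Lambda,\qquad h\in\mathcal F.$$
*In particular $vF_\Lambda\subseteq\operatorname{dom}h$. If $\varphi$ is open, one may take $\Lambda\subseteq S$.*

*Proof.* Say that $v$ *resolves* $h$ if $h\theta_v=\theta_uf_\Lambda$ for some $u\in\tilde S$ and some finite $\Lambda$ containing $u$ and $v$. Every multiple of $v$ then resolves $h$, because $h\theta_{vx}=\theta_{ux}f_{\Lambda x}$.

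We claim that each $h$ defined at $\varphi$ is resolved by an element of $\tilde\sigma_\varphi$. We use induction on the length of $h$ as a word in the $\theta_s^{\pm1}$, starting with $\theta_1$, which is resolved by $1$.

Suppose that $h\theta_v=\theta_uf_\Lambda$, with $v\in\tilde\sigma_\varphi$. Then $\theta_sh\theta_v=\theta_{su}f_{\Lambda\cup\{su\}}$, so $v$ resolves $\theta_sh$. Now assume that $\theta_s^{-1}h$ is defined at $\varphi$. Since $h\varphi=\theta_u\theta_v^{-1}\varphi$, both $u$ and $s$ lie in $\tilde\sigma_{h\varphi}$. By alignment there are $x,y\in\tilde S$ with
$$ux=sy\in\tilde\sigma_{h\varphi}.$$
We have $vx\in\tilde\sigma_\varphi$. This is trivial if $x=1$, and otherwise it follows by applying (2.3) to $\theta_u^{-1}h\varphi=\theta_v^{-1}\varphi$. Moreover, by (2.1),
$$\theta_s^{-1}h\theta_{vx}=\theta_s^{-1}\theta_s\theta_yf_{\Lambda x}=\theta_yf_{\{sy\}}f_{\Lambda x}=\theta_yf_{\Lambda x\cup\{y\}}.$$
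This proves the claim.

As $\varphi$ is directed, a single $v\in\tilde\sigma_\varphi$ resolves all $h\in\mathcal F$, say $h\theta_v=\theta_{u_h}f_{\Lambda_h}$. Then $vF_{\Lambda_h}=E_v\cap\operatorname{dom}h\in\varphi$, and we take $\Lambda=\{v\}\cup\bigcup_h\Lambda_h$.

If $\sigma_\varphi\ne\emptyset$, we may choose $v\in S$, so that $\Lambda$ meets $S$. Otherwise $v=1$. Since every constructible set is contained in some $E_s$ or $F_s$, we then have $F_s\in\varphi$ for some $s\in S$, and we add $s$ to $\Lambda$. Finally, if $\varphi$ is open, choose $x\in S$ with $vx\in\sigma_\varphi$ and replace $v,u_h,\Lambda_h$ by $vx,u_hx,\Lambda_hx$. ∎

We next ask how plentiful the aligned characters are. Write $M(s,t)$ for the set of common multiples of $s,t\in S$. Call $C\subseteq M(s,t)$ *exhaustive* if every nonempty constructible subset of $E_s\cap E_t$ meets $E_r$ for some $r\in C$.

**3.3. Definition.** We say that $S$

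(i) *has enough common multiples* if $E_s\cap E_t=\bigcup_{r\in M(s,t)}E_r$ for all $s,t$;

(ii) is *finitely aligned* if, in addition, finitely many $r$ always suffice in this union;

(iii) is *densely aligned* if every $M(s,t)$ is exhaustive;

(iv) is *tightly aligned* if every $M(s,t)$ has a finite exhaustive subset.

Clearly (ii) implies (i) and (iv), each of which implies (iii). Admitting least common multiples is the case of (ii) in which a single $r$ suffices. If $S$ has *right local units*, meaning that $x\in xS$ for all $x$, then (i) holds. Indeed, any $x\in E_s\cap E_t$ is a common multiple of $s$ and $t$ and lies in $E_x$. This covers all monoids and categories.

Suppose that $S=P\cup\{0\}$ for a left cancellative semigroup $P$. Constructible sets are then right ideals of $P$, so each contains $E_x$ for each of its elements $x$. Hence (iii) holds. If any two principal right ideals of $P$ meet, then any one nonzero common multiple is exhaustive, so (iv) holds.

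Thus (iv) is strictly weaker than (ii). For instance, in the additive monoid $P=\{0\}\cup[1,\infty)$, the ideal $(1+P)\cap(\frac32+P)=[\frac52,\infty)$ is not finitely generated.

**3.4. Theorem.**

(i) *Every tight character is aligned if and only if $S$ is tightly aligned.*

(ii) *If $S$ is countable, the aligned ultra-characters are dense in $\Omega$ if and only if $S$ is densely aligned. They then form a dense $G_\delta$.*

*Proof.* (i) If $S$ is tightly aligned, every tight character is directed by (2.2.ii). It is then aligned, because $\Omega$ is invariant.

Conversely, if all tight characters are directed, the compact set $D_{E_s\cap E_t}$ is covered by the $D_{E_r}$ with $r\in M(s,t)$. Let $C$ index a finite subcover. A nonempty constructible $X\subseteq E_s\cap E_t$ belongs to some ultra-character, which contains $E_r$ for some $r\in C$. So $X$ meets $E_r$.

(ii) Suppose that the aligned ultra-characters are dense. Then a nonempty constructible $X\subseteq E_s\cap E_t$ belongs to a directed character, so it meets $E_r$ for some $r\in M(s,t)$.

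The converse is a category argument of Rasiowa–Sikorski type. Consider the open sets
$$U_{s,t}=(\Omega\setminus D_{E_s\cap E_t})\cup\bigcup_{r\in M(s,t)}D_{E_r},\qquad V_X=D_X\cup\bigcup_{Y\cap X=\emptyset}D_Y.$$
By (2.2.i), $\bigcap_XV_X$ is the set of ultra-characters, so each $V_X$ is dense.

Every nonempty open set contains some $D_X$ with $X\neq\emptyset$. Either $X\cap E_s\cap E_t$ is empty, or it meets $E_r$ for some $r\in M(s,t)$. In both cases $D_X$ meets $U_{s,t}$. Thus $\Omega\setminus U_{s,t}$ is closed and nowhere dense. So is its preimage under any $h\in\tilde{\mathfrak H}$, because $h$ acts as a homeomorphism between clopen sets.

Removing these countably many preimages from $\bigcap_XV_X$ leaves exactly the aligned ultra-characters, and Baire's theorem applies. ∎

## 4. Quasi-maximal strings

Say that an open string $\sigma$ is *eventually in* $X$ if, for some $s\in\sigma$, all multiples of $s$ in $\sigma$ lie in $X$. Let $\varphi_\sigma$ be the family of constructible sets with this property. For $u\in\sigma$, and for $t\in S$ with $0\notin t\sigma$, put
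$$u^{-1}*\sigma=\{x\in S:ux\in\sigma\},\qquad t*\sigma=\{r\in S:r\mid ts\text{ for some }s\in\sigma\}.$$
These are the character and the operations used in [3] and [4]. We verify what we need about them without least common multiples.

For any string $\sigma$ and any $u\in\sigma$, define the set of *predecessors*
$$P(\sigma,u)=\{t\in S:tx\ne0\text{ whenever }x\in S\text{ and }ux\in\sigma\}.$$
The *translates* of an open string $\sigma$ are the sets $t*(u^{-1}*\sigma)$, with $u\in\sigma$ and $t\in P(\sigma,u)$.

**4.1. Proposition.** *Let $\sigma$ be an open string.*

(i) *$\varphi_\sigma$ is a character with $\sigma_{\varphi_\sigma}=\sigma$, and $F_t\in\varphi_\sigma$ if and only if $0\notin t\sigma$.*

(ii) *$u^{-1}*\sigma$ and $t*\sigma$ are open strings, with characters $\theta_u^{-1}\varphi_\sigma$ and $\theta_t\varphi_\sigma$.*

(iii) *$\varphi_\sigma$ is aligned. It is generated by the sets $uF_\Lambda$ with $u\in\sigma$ and $\Lambda\subseteq P(\sigma,u)$ finite. Its orbit consists of the characters of the translates of $\sigma$.*

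*Proof.* (i) Directedness of $\sigma$ makes $\varphi_\sigma$ closed under intersections. If $s\in\sigma$, choose $x\in S$ with $sx\in\sigma$. All nonzero multiples of $sx$ lie in $E_s$, so $E_s\in\varphi_\sigma$. The remaining assertions hold because $\sigma$ and $F_t$ are closed under divisors in $S$.

(ii) The set $u^{-1}*\sigma$ is nonempty, omits $0$, and is closed under divisors in $S$. By $0$-left-cancellativity, $x\mapsto ux$ is a bijection from it onto $\sigma\cap E_u$ which preserves and reflects divisibility. Since $\sigma$ is eventually in $E_u$, it follows that $u^{-1}*\sigma$ is an open string. It also follows that $u^{-1}*\sigma$ is eventually in $X$ exactly when $\sigma$ is eventually in $\theta_u(X\cap F_u)$. So its character is $\theta_u^{-1}\varphi_\sigma$.

Next, $\tau=t*\sigma$ is plainly an open string containing $t$, and cancellation gives $t^{-1}*\tau=\sigma$. Hence $\varphi_\sigma=\theta_t^{-1}\varphi_\tau$.

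(iii) Alignment follows from (i) and (ii). For $u\in\sigma$ and finite $\Lambda\subseteq S$, they also give
$$uF_\Lambda\in\varphi_\sigma\iff F_\Lambda\in\varphi_{u^{-1}*\sigma}\iff\Lambda\subseteq P(\sigma,u).$$
Applying (3.2) to $\mathrm{id}_X$ shows that every $X\in\varphi_\sigma$ contains such a set. Applying it to any $h$ defined at $\varphi_\sigma$ gives $h\varphi_\sigma=\theta_t\theta_u^{-1}\varphi_\sigma$, with $u\in\sigma$ and $t\in P(\sigma,u)$. ∎

**4.2. Lemma.** *If $\varphi$ is open and aligned, and $\sigma=\sigma_\varphi$, then $\varphi\subseteq\varphi_\sigma$.*

*Proof.* By (3.2), each $X\in\varphi$ contains some $vF_\Lambda\in\varphi$, with $v\in\sigma$ and $\Lambda\subseteq S$. Let $t\in\Lambda$ and $x\in v^{-1}*\sigma$. The character $\theta_v^{-1}\varphi$ contains both $F_t$ and $E_x$. These sets therefore meet, so $tx\ne0$. Thus $\Lambda\subseteq P(\sigma,v)$, and $X\in\varphi_\sigma$. ∎

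Recall that $\sigma$ is *quasi-maximal* when $\varphi_\sigma$ is an ultra-character.

**4.3. Definition.** An open string $\sigma$ is *separated* if, for every $s\in S\setminus\sigma$, there are $u\in\sigma$ and a finite $\Lambda\subseteq P(\sigma,u)$ with $uF_\Lambda\cap E_s=\emptyset$.

**4.4. Theorem.** *An open string is quasi-maximal if and only if all of its translates are separated. If $S$ is tightly aligned, an open string is quasi-maximal if and only if it is separated.*

*Proof.* By (4.1), an open string $\tau$ is separated exactly when each $E_s\notin\varphi_\tau$ is disjoint from a member of $\varphi_\tau$. The corresponding property for $F_s$ always holds. Indeed, if $F_s\notin\varphi_\tau$, then $sx=0$ for some $x\in\tau$, so $F_s\cap E_x=\emptyset$. The first assertion now follows from (2.4) and (4.1.iii).

Suppose that $S$ is tightly aligned and $\sigma$ is separated. Let $\psi\supseteq\varphi_\sigma$ be an ultra-character. Separation forces $\sigma_\psi=\sigma$, and $\psi$ is aligned by (3.4.i). So $\psi=\varphi_\sigma$ by (4.2). ∎

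This may be recast as a maximality property: the string cannot grow without losing a predecessor.

**4.5. Corollary.** *Let $S$ be tightly aligned and let $\sigma$ be an open string. Suppose that no string $\tau\supsetneq\sigma$ satisfies $P(\tau,u)=P(\sigma,u)$ for all $u\in\sigma$. Then $\sigma$ is quasi-maximal. The converse holds if $S$ has right local units.*

*Proof.* Let $\psi\supseteq\varphi_\sigma$ be an ultra-character. It is aligned, so $\tau=\sigma_\psi$ is a string containing $\sigma$. Let $u\in\sigma$ and $t\in P(\sigma,u)$, and let $x\in S$ satisfy $ux\in\tau$. Then $\theta_u^{-1}\psi$ contains $F_t$ and $E_x$, so $tx\ne0$. Hence $P(\tau,u)=P(\sigma,u)$. It follows that $\tau=\sigma$, and $\psi=\varphi_\sigma$ by (4.2).

If $S$ has right local units, all strings are open. A string $\tau$ as in the statement then gives $\varphi_\sigma\subsetneq\varphi_\tau$, by (4.1). ∎

In a category, $P(\sigma,u)$ depends only on $u$, so we recover the maximal directed sets of [12] and [10].

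For a different kind of example, let $S$ consist of $0$ and all words over an infinite alphabet with no two consecutive letters equal, including the empty word $e$. The product is concatenation when this is allowed, and $0$ otherwise. This semigroup admits least common multiples. The string $\{e\}$ has every word as a predecessor, whereas a string containing a letter loses that letter as a predecessor. So $\{e\}$ is quasi-maximal. Yet it is not maximal within $F_\Lambda$ for any finite $\Lambda$, so it escapes the sufficient condition of [3: Section 7].

## 5. Ground characters and the classification

**5.1. Lemma.** *A directed character $\varphi$ fails to be open if and only if $\varphi=\theta_u\psi$, with $u\in\tilde S$ and $\psi$ ground. In that case $(u,\psi)$ is unique, and $\tilde\sigma_\varphi$ is the set of divisors of $u$.*

*Proof.* By (2.3), such decompositions correspond to the elements $u\in\tilde\sigma_\varphi$ with $uS\cap\sigma_\varphi=\emptyset$. One exists exactly when $\sigma_\varphi$ is empty or is a non-open string.

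Given such a $u$, any $s\in\tilde\sigma_\varphi$ has a common multiple $ux\in\tilde\sigma_\varphi$ with $u$. Necessarily $x=1$, so $s\mid u$. If $u'$ is another such element, then $u=u'y$ for some $y\in\tilde S$, and likewise $y=1$. ∎

**5.2. Definition.** A set $A\subseteq S$ is *consistent* if $F_\Lambda\ne\emptyset$ for every finite $\Lambda\subseteq A$. A *ground set* is a maximal consistent set $A$ with the following property:

(G) whenever $t\in A\cup\{1\}$ and $s\in S$ does not divide $t$, there is a finite $\Lambda\subseteq A$ with $tF_\Lambda\cap E_s=\emptyset$.

A maximal consistent set $A$ is nonempty, since $S^2\ne\{0\}$. So the sets $F_\Lambda$, with $\Lambda\subseteq A$ finite, generate a character $\psi_A$. By maximality, if $r\in S\setminus A$, then $F_r$ is disjoint from a member of $\psi_A$. In particular $A=\{r\in S:F_r\in\psi_A\}$.

For nonempty $\Lambda\subseteq S$, we have $F_\Lambda\cap E_s=\emptyset$ exactly when $F_{\Lambda s}=\emptyset$. So the case $t=1$ of (G) says that no set $As$, with $s\in S$, is consistent.

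**5.3. Theorem.** *The map $A\mapsto\psi_A$ is a bijection from the ground sets onto the aligned ground ultra-characters. If $S$ is tightly aligned, a maximal consistent set $A$ is a ground set if and only if no $As$, with $s\in S$, is consistent.*

*Proof.* Let $\psi$ be an aligned ground ultra-character, and put $A=\{r\in S:F_r\in\psi\}$. In (3.2) we must have $v=1$, so $\psi$ is generated by the $F_\Lambda$ with $\Lambda\subseteq A$. If $A\cup\{r\}$ is consistent, then $F_r$ meets every member of $\psi$, so $r\in A$. Thus $A$ is maximal consistent and $\psi=\psi_A$.

For $t\in A\cup\{1\}$, the ultra-character $\theta_t\psi$ is generated by the sets $tF_\Lambda$. By (5.1) it contains $E_s$ only when $s\mid t$. Now (2.2.i) gives (G).

Conversely, let $A$ be a ground set, and put $\psi_t=\theta_t\psi_A$ for $t\in A\cup\{1\}$. Given $s\in S$, we have the following alternatives.

- If $st\in A$, then $F_s\in\psi_t$ and $\theta_s\psi_t=\psi_{st}$. Otherwise $F_{st}$ is disjoint from some $F_\Lambda$ with $\Lambda\subseteq A$, so $F_s$ is disjoint from $tF_\Lambda\in\psi_t$.
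- If $t=sx$ with $x\in\tilde S$, then $F_t\subseteq F_x$, so $x\in A\cup\{1\}$. In this case $E_s\in\psi_t$ and $\theta_s^{-1}\psi_t=\psi_x$. Otherwise $E_s$ is disjoint from a member of $\psi_t$, by (G).

Hence the $\psi_t$ form the orbit of $\psi_A$, and $\tilde\sigma_{\psi_t}$ is the set of divisors of $t$. So $\psi_A$ is ground and aligned, and it is an ultra-character by (2.4). We have already seen that it determines $A$.

Finally, let $S$ be tightly aligned, and let $A$ be maximal consistent with no $As$ consistent. Any ultra-character $\chi\supseteq\psi_A$ is then ground, and it is aligned by (3.4.i). So $\chi=\psi_B$ for a ground set $B\supseteq A$, and maximality gives $A=B$. ∎

We can now assemble the main result.

**5.4. Theorem.** *Let $S$ be any $0$-left-cancellative semigroup with $S^2\neq\{0\}$. Its aligned ultra-characters are, without repetition:*

(i) *the open characters $\varphi_\sigma$, where $\sigma$ is an open string all of whose translates are separated;*

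(ii) *the non-open characters $\theta_u\psi_A$, where $A$ is a ground set and $u\in A\cup\{1\}$.*

*If $S$ is tightly aligned, and in particular if it is finitely aligned, these are all of the ultra-characters. In that case $\sigma$ ranges over the separated open strings, and $A$ ranges over the maximal consistent sets for which no $As$ is consistent.*

*If $S$ is countable and densely aligned, and in particular if it is countable with right local units, these characters form a dense $G_\delta$ in the tight spectrum.*

*Proof.* An open aligned ultra-character $\varphi$ equals $\varphi_{\sigma_\varphi}$, by (4.2). So (i) follows from (4.1) and (4.4). Alignment and maximality are constant along orbits, so (ii) follows from (5.1) and (5.3). The remaining assertions follow from (3.4), (4.4) and (5.3). ∎

As an illustration, consider the language semigroup of a subshift on a finite alphabet, and let $A_w=\{t:tw\ne0\}$ for each word $w$. Every nonempty $F_\Lambda$ contains a letter, so a set is consistent exactly when it is contained in $A_a$ for some letter $a$. The ground sets are therefore those maximal members of the finite family $\{A_a\}$ which are contained in no $A_w$ with $w$ of length two. In particular, there are at most as many ground ultra-characters as letters.

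## 6. Examples

Both examples below come from cancellative categories, with undefined products set to zero. They are thus $0$-cancellative on both sides and have right local units.

**6.1. Example.** Given a set $I$, let $Q$ consist of the finite words over $I$, including the empty word $o$, together with symbols $b_i$ for $i\in I$. Order the words by prefixes, let $o<b_i$, and let $b_i<w$ when $i$ occurs in the word $w$. Let $S$ consist of $0$ and the pairs $(p,q)$ with $p\le q$, the nonzero products being $(p,q)(q,r)=(p,r)$.

Identify $p$ with $(o,p)$. The strings containing $o$ are then the directed lower subsets of $Q$. For such a string $\sigma$, we have $uF_\Lambda=E_u=\{q:q\ge u\}$ whenever $u\in\sigma$ and $\Lambda\subseteq P(\sigma,u)$. Every element of $Q$ has a common upper bound with $b_i$. So if $\sigma$ is separated, it contains every $b_i$.

Take first $I=\{1,2\}$. The string $\{o,b_1,1,11,111,\dots\}$ is maximal. Indeed, a larger one would contain a word involving $2$, and such a word has no common upper bound with a long word $11\cdots1$. This string omits $b_2$. Hence *an open maximal string need not be quasi-maximal*, so [4: 16.18] does not extend to all semigroups.

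Now take $I$ uncountable. The words in a string form a chain, so they involve only countably many letters. But a string containing $b_i$ and $b_j$, with $i\ne j$, contains a word involving $i$. So no separated string contains $o$, and the nonempty open set $D_{E_o}$ contains no aligned ultra-character. Hence *countability is needed in* (3.4.ii).

**6.2. Example.** Let $\mathcal T$ be an inverse semigroup of partial bijections of an infinite set $I$, containing the identity map. Consider the category with objects $z$, $v$, $v'$ and $w_g$ $(g\in\mathcal T)$, generated by arrows
$$x:z\to v,\quad x':z\to v'\quad(x\in I),\qquad a_g:v\to w_g,\quad b_g:v'\to w_g\quad(g\in\mathcal T),$$
subject to $a_gx=b_g\,g(x)'$ for $x\in\operatorname{dom}g$. It is cancellative because each $g$ is injective. Identifying objects with identity arrows, we have $E_v=\{v\}\cup I$.

The map $\theta_{b_g}^{-1}\theta_{a_g}$ is $x\mapsto g(x)'$, with domain $\operatorname{dom}g$. Composing with the inverse of this map for $g=\mathrm{id}_I$ shows that $\mathcal T\subseteq\mathfrak H$. The maps $\theta_{a_g}^{-1}\theta_{a_g}$ and $\theta_{b_g}^{-1}\theta_{b_g}$ are the identities of $E_v$ and $E_{v'}$, while $\theta_c$ has a one-point domain whenever $c$ has source $z$. It follows that the constructible sets meeting $E_v$ are $E_v$ itself, the nonempty domains of elements of $\mathcal T$, and the singletons of $I$.

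Let $I=\mathbb Q$, and let $\mathcal T$ consist of the identity maps of $\mathbb Q$, of $\emptyset$, and of the open intervals with rational endpoints. For each irrational $\alpha$, the intervals around $\alpha$ generate an ultra-character, by (2.2.i), and its string is $\{v\}$. So *a countable semigroup may have uncountably many open ultra-characters with the same string*. None of them is the character of a string, since $\varphi_{\{v\}}$ does not contain $I$.

## 7. The tight C\*-algebra as a C\*-envelope

▶ From now on $S$ is countable and densely aligned.

The *tight groupoid* $\mathcal G$ consists of the germs $[h,\varphi]$, with $h$ defined at $\varphi\in\Omega$. Two maps have the same germ at $\varphi$ when they agree on a member of $\varphi$. For $h\in\mathfrak H$, let $1_h$ be the indicator function of the set of germs of $h$.

The algebra $C_r^*(\mathcal G)$ is the completion of the span of the $1_h$ in the norm $\sup_\varphi\|\pi_\varphi(\cdot)\|$. Here $\pi_\varphi$ acts on the $\ell^2$-space of germs at $\varphi$ by
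$$\pi_\varphi(1_h)\delta_{[k,\varphi]}=\begin{cases}\delta_{[hk,\varphi]}&\text{if $hk$ is defined at $\varphi$,}\\0&\text{otherwise.}\end{cases}$$
The vector $\delta_\varphi=\delta_{[\theta_1,\varphi]}$ is cyclic. Put
$$J=\{a\in C^*_r(\mathcal G):\pi_\varphi(a)\delta_\varphi=0\text{ for all $\varphi$ outside a meager set}\}.$$
This is a closed left ideal. It is two-sided because $\|\pi_\varphi(a1_h)\delta_\varphi\|=\|\pi_{h\varphi}(a)\delta_{h\varphi}\|$ when $h$ is defined at $\varphi$.

The ideal $J$ is the *singular ideal*, and $C^*_{\rm ess}(\mathcal G)=C_r^*(\mathcal G)/J$ is the *essential* C\*-algebra [8: Section 7]. If $\mathcal G$ is Hausdorff, then $\varphi\mapsto\|\pi_\varphi(a)\delta_\varphi\|$ is continuous, and so $J=0$.

**7.1. Lemma.** *The set $R$ of aligned ultra-characters $\varphi$ with $\pi_\varphi(J)=0$ is comeager in $\Omega$, and $\bigoplus_{\varphi\in R}\pi_\varphi$ induces a faithful representation of $C^*_{\rm ess}(\mathcal G)$.*

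*Proof.* Since $J$ is separable, $\pi_\varphi(J)\delta_\varphi=0$ for a comeager set of $\varphi$. For these $\pi_\varphi(J)=0$, by cyclicity. So $R$ is comeager by (3.4.ii), and faithfulness follows from the definition of $J$. ∎

Let $T_s$ be the image of $1_{\theta_s}$ in $C^*_{\rm ess}(\mathcal G)$, and let $\mathcal B$ be the closed span of the $T_s$. This is a subalgebra which generates $C^*_{\rm ess}(\mathcal G)$.

We need two general facts. First, a C\*-algebra generated by a closed subalgebra $\mathcal B$ has a canonical quotient $C^*_{\rm env}(\mathcal B)$, the smallest one in which $\mathcal B$ embeds completely isometrically. It depends only on the operator algebra $\mathcal B$ ([6], and [9] for the non-unital case). Second, a completely isometric homomorphism of operator algebras remains completely isometric when external units are adjoined [9: Section 3].

Our argument multiplies an element on the right until it falls into $\mathcal B$, an idea we take from [11]. Because $S$ has zero divisors, a projection is left over. The next lemma handles it by using sums of initial projections as a norm test, as is done for monomial ideals in [7].

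**7.2. Lemma.** *Let $q:B\to B'$ be a unital \*-homomorphism of C\*-algebras, and let $p\in B$. Let $V_1,\dots,V_n\in B$ be partial isometries with commuting initial projections $e_i$, and put $e=e_1\cdots e_n$. If $q$ preserves the norm of the column $(p,cV_1,\dots,cV_n)^{\rm t}$ for all $c>0$, then $\|pe\|\le\sqrt2\,\|q(pe)\|$.*

*Proof.* Assume $pe\ne0$. Put $m=2\|p\|^2$ and $b=p^*p+m\sum_ie_i$. By hypothesis,
$$\|q(b)\|=\|b\|\ge\|ebe\|=\|pe\|^2+mn.$$
On the other hand, $\sum_ie_i\le n-(1-e)$, and
$$p^*p\le2ep^*pe+2(1-e)p^*p(1-e)\le2ep^*pe+m(1-e).$$
Thus $0\le b\le2ep^*pe+mn$, and so $\|q(b)\|\le2\|q(pe)\|^2+mn$. ∎

**7.3. Proposition.** *$C^*_{\rm ess}(\mathcal G)$ is the C\*-envelope of $\mathcal B$.*

*Proof.* Let $q$ be the quotient map onto the envelope. Adjoin external units and put $T_1=1$, so that $q$ is completely isometric on $\mathcal B+\mathbb C1$.

Let $a\in\ker q$, $\varphi\in R$ and $\varepsilon>0$. Choose a finite sum $\sum_{h\in\mathcal F}c_h1_h$ whose image $b$ satisfies $\|a-b\|<\varepsilon$. Let $\mathcal F_0$ consist of the members of $\mathcal F$ defined at $\varphi$. By (2.2.i), some $Y\in\varphi$ is disjoint from the domains of all the others.

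Apply (3.2) to $\mathcal F_0\cup\{\mathrm{id}_Y\}$, and let $e=\prod_{t\in\Lambda}T_t^*T_t$, which is the image of $1_{f_\Lambda}$. Since $vF_\Lambda\subseteq Y$, we get
$$bT_ve=pe,\qquad\text{where }p=\sum_{h\in\mathcal F_0}c_hT_{u_h}\in\mathcal B+\mathbb C1.$$
As $vF_\Lambda\in\varphi$, the range projection of $\pi_\varphi(T_ve)$ fixes $\delta_\varphi$. So (7.2) gives
$$\|\pi_\varphi(b)\delta_\varphi\|\le\|bT_ve\|=\|pe\|\le\sqrt2\,\|q(bT_ve)\|\le\sqrt2\,\varepsilon.$$
Letting $\varepsilon\to0$, we obtain $\pi_\varphi(a)\delta_\varphi=0$. Since $\ker q$ is an ideal and $\delta_\varphi$ is cyclic, $\pi_\varphi(\ker q)=0$. By (7.1), $q$ is injective. ∎

It remains to compare $\mathcal B$ with the regular representation. Let $\lambda_s$ be the partial isometry of $\ell^2(S')$ induced by $\theta_s$, and let $\mathcal A(S)$ be the closed span of the $\lambda_s$. Recall that $S$ is *$0$-cancellative* if, in addition, $ts=rs\ne0$ implies $t=r$.

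**7.4. Lemma.** *Let $S$ be $0$-cancellative.*

(i) *If $u,w\in\tilde S$, and $\theta_u,\theta_w$ agree at one point, then they agree on $F_u\cap F_w$.*

(ii) *If finitely many maps in $\tilde{\mathfrak H}$ are defined at an aligned character $\varphi$, there is some $X\in\varphi$, contained in their domains, on which any two of them agree everywhere or nowhere.*

*Proof.* (i) If $u,w\in S$, then $u=w$. If $u=1$ and $wy=y\ne0$, with $w\in S$, then $w^2y=wy\neq0$, so $w^2=w$. Thus $\theta_w$ is the identity on $F_w$.

(ii) Take $X=vF_\Lambda$ from (3.2), and apply (i). ∎

**7.5. Theorem.** *Let $S$ be a countable $0$-cancellative semigroup with enough common multiples. Then $\lambda_s\mapsto T_s$ extends to a completely isometric isomorphism of $\mathcal A(S)$ onto $\mathcal B$, and hence*
$$C^*_{\rm env}(\mathcal A(S))\cong C^*_{\rm ess}(\mathcal G).$$
*If $S$ is also tightly aligned, then $\mathcal G$ is Hausdorff and the envelope is $C_r^*(\mathcal G)$.*

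*Proof.* Fix a finite $N\subseteq S$ and matrices $c_s\in M_n(\mathbb C)$ for $s\in N$. Put
$$L=\sum_sc_s\otimes\lambda_s,\qquad L_\varphi=\sum_sc_s\otimes\pi_\varphi(1_{\theta_s}).$$
By (7.1) and (7.3), the first assertion amounts to $\|L\|=\sup_{\varphi\in R}\|L_\varphi\|$.

Let $\varphi\in R$, and let $\xi=\sum_{k\in K}\xi_k\otimes\delta_{[k,\varphi]}$ be a finite sum. Put $\mathcal F=K\cup\{\theta_sk:s\in N,\ k\in K\}$. Choose $X\in\varphi$ as in (7.4.ii) for the members of $\mathcal F$ defined at $\varphi$. By (2.2.i) we may take $X$ disjoint from the domains of the others. Pick $x\in X$.

A member of $\mathcal F$ is now defined at $x$ exactly when it is defined at $\varphi$. Two such members agree at $x$ exactly when they have the same germ at $\varphi$. So $\xi'=\sum_k\xi_k\otimes\delta_{k(x)}$ satisfies $\|\xi'\|=\|\xi\|$ and $\|L\xi'\|=\|L_\varphi\xi\|$. Hence $\|L_\varphi\|\le\|L\|$.

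For the reverse inequality, note that each $\tilde{\mathfrak H}$-orbit in $S'$ spans a reducing subspace. It therefore suffices to estimate $\|L\xi\|$ for $\xi$ finitely supported in the orbit of one point $x$. If $x$ lies in no constructible set, then $L\xi=0$. Otherwise $\chi_x=\{X:x\in X\}$ is a character, and $h\chi_x=\chi_{h(x)}$. Since $S$ has enough common multiples, all such characters are directed, so $\chi_x$ is aligned.

Apply (3.2) to finitely many maps carrying $x$ to the points of the support of $\xi$, and write $x=vy$ with $y\in F_\Lambda$. We obtain
$$\xi=\sum_{u\in U}\xi_u\otimes\delta_{uy},$$
where $U\subseteq\tilde S$ is finite and the $uy$ are distinct and nonzero. For $w\in NU\subseteq S$, let $\eta_w=\sum_{su=w}c_s\xi_u$. By right cancellation,
$$\|L\xi\|^2=\sum_{wy\ne0}\|\eta_w\|^2.$$

Let $\Delta=U\cup\{w\in NU:wy\ne0\}$. Then $y\in F_\Delta$, so by density some $\varphi\in R$ contains $F_\Delta$. The germs $[\theta_u,\varphi]$, for $u\in U$, are distinct by (7.4.i). So $\xi'=\sum_u\xi_u\otimes\delta_{[\theta_u,\varphi]}$ has the same norm as $\xi$. Distinct elements of $S$ have distinct germs, again by right cancellation, whence
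$$\|L_\varphi\xi'\|^2=\sum_{F_w\in\varphi}\|\eta_w\|^2\ge\|L\xi\|^2.$$

Finally, if $S$ is tightly aligned, every $\varphi\in\Omega$ is aligned. By (7.4.ii), two maps with distinct germs at $\varphi$ have distinct germs throughout a neighborhood of $\varphi$. So $\mathcal G$ is Hausdorff. ∎

Right cancellation cannot be omitted from the first assertion. In the left cancellative monoid $\langle a,g\mid g^2=1,\ ga=a\rangle$, any two principal right ideals meet. So $\Omega$ is a single character, containing $E_a$. Since $\theta_g$ is the identity on $E_a$, the element $T_g$ is the identity, although $\lambda_g$ is not.

We now return to Li's question, taking the boundary quotient of a category to be $C^*_r(\mathcal G)$. For cancellative categories with Hausdorff groupoid, the complete isometry in (7.5) is due to Brix, Bruce and Dor-On [1]. They identify the envelope under a further hypothesis involving a group coaction. Since categories have right local units, (7.5) shows that for countable categories no such hypothesis is needed.

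**7.6. Corollary.** *For every countable cancellative category, and in particular every countable cancellative monoid, the C\*-envelope of its operator algebra is $C^*_{\rm ess}(\mathcal G)$. It coincides canonically with the boundary quotient if and only if $J=0$. This holds whenever $\mathcal G$ is Hausdorff, for instance when the category is finitely aligned.*

**7.7. Example.** The ideal $J$ can be nonzero for such a category. In (6.2), take $I=\mathbb N\times\{1,2,3,4\}$ and $\mathcal T=\{\mathrm{id}_I,g,k,gk\}$, where $g$ and $k$ act on the second coordinate as the transpositions $(1\,2)$ and $(3\,4)$. The characters containing $I$ are the ultra-characters $\chi_x$, for $x\in I$, and their limit $\chi_\infty$, which is generated by $I$. Put
$$a=1_{\mathrm{id}_I}-1_g-1_k+1_{gk}.$$
The four germs at $\chi_\infty$ are distinct, so $a\ne0$. Each $x\in I$ is fixed by $g$ or by $k$, so the four terms cancel in pairs at $\chi_x$. Thus $\pi_\varphi(a)\delta_\varphi=0$ except at the non-isolated point $\chi_\infty$, and $a\in J$. The canonical map from $C^*_r(\mathcal G)$ onto the envelope is therefore not injective.

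We close with subshifts. The final theorem of [3] relates two reductions of the universal groupoid of a subshift semigroup to the algebras of Matsumoto and of Carlsen and Matsumoto. The third reduction considered there is the tight groupoid. Subshift semigroups are $0$-cancellative and admit least common multiples. Their tight groupoids are amenable [5], so the full and reduced C\*-algebras agree. Theorem 7.5 thus supplies the remaining identification.

**7.8. Corollary.** *For every subshift $\mathcal X$ on a finite alphabet, with language semigroup $S_{\mathcal X}$,*
$$C^*(\mathcal G_{\rm tight})\cong C^*_{\rm env}(\mathcal A(S_{\mathcal X})).$$

## References

[1] K. A. Brix, C. Bruce and A. Dor-On, "Normal coactions extend to the C\*-envelope", arXiv:2309.04817.

[2] R. Exel, "Inverse semigroups and combinatorial C\*-algebras", *Bull. Braz. Math. Soc. (N.S.)*, **39** (2008), 191–313.

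[3] R. Exel and B. Steinberg, "The inverse hull of 0-left cancellative semigroups", arXiv:1710.04722.

[4] R. Exel and B. Steinberg, "Representations of the inverse hull of a 0-left cancellative semigroup", arXiv:1802.06281.

[5] R. Exel and B. Steinberg, "Subshift semigroups", arXiv:1908.08315.

[6] M. Hamana, "Injective envelopes of operator systems", *Publ. Res. Inst. Math. Sci.*, **15** (1979), 773–785.

[7] E. T. A. Kakariadis and O. M. Shalit, "On operator algebras associated with monomial ideals in noncommuting variables", arXiv:1501.06495.

[8] B. K. Kwaśniewski and R. Meyer, "Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness", *Doc. Math.*, **26** (2021), 271–335.

[9] R. Meyer, "Adjoining a unit to an operator algebra", *J. Operator Theory*, **46** (2001), 281–288.

[10] E. Ortega and E. Pardo, "The tight groupoid of the inverse semigroups of left cancellative small categories", arXiv:1906.07487.

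[11] C. F. Sehnem, "C\*-envelopes of tensor algebras of product systems", arXiv:2110.08734.

[12] J. Spielberg, "Groupoids and C\*-algebras for categories of paths", arXiv:1111.6924.

[13] J. Spielberg, "Groupoids and C\*-algebras for left cancellative small categories", arXiv:1712.07720.
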